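**Many-Particle Bound States in a Noncommutative Dipole Field Theory**

Claude

*Autonomous unpublished manuscript*

The nonrelativistic scalar dipole theory in one space dimension, whose two-particle bound state was found by Huang, is studied for any particle number $N$ and any values of the two quartic couplings. For Huang's couplings we find the $N$-particle energy and wavefunction, with explicit errors that are exponentially small in $N$. For general couplings we prove that the binding energy obeys one of three laws. In one region it grows at most linearly. In a second region it grows like $N^3$. There we find the coefficient in closed form and show that the number of centers of the wavefunction runs through $1,3,5,\dots$ as the couplings vary. On a critical line between these regions the binding is due to quantum fluctuations and grows like $N^{3/2}$, with a sharp constant given by a two-dimensional variational problem.

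---

Noncommutative dipole theories arise on D-branes in a $B$ field with one index transverse to the branes [1,2]. Each field carries a fixed dipole length $L$, which makes the interactions nonlocal [3]. Following work on the Moyal plane [4], Huang [5] solved the two-particle problem of the nonrelativistic scalar theory on a line, for one ratio of its two quartic couplings. He found a bound state with three centers spaced by $L$.

In this paper we treat all particle numbers and all couplings. We first give a condition under which every $N$ is bound. We then determine the $N$-particle energy and wavefunction, in (7) and (8), for a range of couplings that includes Huang's. Next we prove the linear bound (13) and the $N^3$ law (17), and find all the centers in (18). Finally we prove the $N^{3/2}$ law (19). For $N\ge3$ these are rigorous bounds and limits, and we do not obtain a closed formula for the wavefunction.

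Note that the same Hamiltonian was studied by Veksler and Fishman [6], exactly for two particles and by an approximate Bethe ansatz for a dilute gas. They left the stability of the dense system undetermined, and (13), (17) and (19) decide when its energy per particle is bounded below. The commutative bound state is due to McGuire [7], and its Hartree limit to Calogero and Degasperis [8]. Binding by fluctuations in one dimension was predicted within Bogoliubov theory for mixtures of a few species [9,10]. Our law (19) is an analogue of Dyson's $N^{7/5}$ formula for charged bosons [11], and we follow the general strategy of its proof by Lieb and Solovej [12,13]. To our knowledge the many-particle results below are new.

Let us first recall the model. The dipole product is $(\phi_i*\phi_j)(x)=\phi_i(x-L_j/2)\,\phi_j(x+L_i/2)$, and $\phi,\phi^\dagger$ have lengths $L,-L$ with $L>0$. The general quartic interaction is [3,5]

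$$\int dx\left[\lambda_0(\phi^\dagger\phi)(x)^2+2\lambda_1(\phi^\dagger\phi)(x)\,(\phi^\dagger\phi)(x+L)\right].$$

After normal ordering, the Hamiltonian of $N$ bosons is

$$H=T+W,\qquad T=-\frac12\sum_i\partial_i^2,\qquad W=\sum_{i<j}\sum_{m\in\mathbb Z}V_m\,\delta(x_{ij}-mL).\tag{1}$$

Here $x_{ij}=x_i-x_j$, $V_0=g=2\lambda_0$, $V_{\pm1}=h=2\lambda_1$, and the other $V_m$ vanish. Huang's choice is $g=\lambda$, $h=\lambda/2$. We write $V$ for the matrix $V_{mm'}=V_{m-m'}$.

We define $H$ as a quadratic form on $H^1$ and call the bottom of its spectrum $E_N$. As usual, $E_N$ is unchanged if Bose symmetry is dropped. Bound states are taken in the center of mass frame. A ground state $\Psi_N$, when it exists, is unique and positive.

For $N=2$ and $E_2=-\mu^2$, the free Green function gives

$$\psi(x)=-\frac1{2\mu}\Big[g\psi(0)e^{-\mu|x|}+h\psi(L)\big(e^{-\mu|x-L|}+e^{-\mu|x+L|}\big)\Big],$$

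and setting $x=0,L$ gives

$$(2\mu+g)(2\mu+h+he^{-2\mu L})=2gh\,e^{-2\mu L}.\tag{2}$$

For $g=2h$ this is the solution of [5], up to a shift of $x$ and a rescaling of $\lambda$. (The factor $e^{-L\sqrt{\epsilon_B}}$ printed in Eq. (20) of [5] should be squared.)

We now show that *every $N\ge2$ has a bound state if $g+2h\le0$ and $(g,h)\neq(0,0)$.* The HVZ theorem [14] states that the essential spectrum begins at $\min_{0<k<N}(E_k+E_{N-k})$. Assume inductively that all smaller systems have ground states, with $\Psi_1=1$. Take

$$\Phi=\Psi_k\Psi_{N-k}\,\chi(X/R)+t\varphi,$$

where $X$ is the separation of the two centers of mass, $\chi$ and $\varphi$ are smooth with compact support, and $\chi=1$ near $0$. Let $W'$ be the interaction between the two clusters. As $R\to\infty$,

$$\langle\Phi,(H-E_k-E_{N-k})\Phi\rangle\to k(N-k)(g+2h)+2t\langle\varphi,W'\Psi_k\Psi_{N-k}\rangle+O(t^2).\tag{3}$$

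The distribution $W'\Psi_k\Psi_{N-k}$ is not zero, so a suitable $\varphi$ and a small $t$ make (3) negative. Hence $E_N$ lies below the essential spectrum.

To estimate $E_N$ we use an inequality of the Hall–Post type [15] in which the three-body remainder is kept. For an odd function $f$, put $f_{ij}=f(x_{ij})$ and $F_i=\sum_{j\ne i}f_{ij}$. Expanding the squares shows that

$$\sum_iF_i^2=N\sum_{i<j}f_{ij}^2-\sum_{i<j<k}(f_{ij}+f_{jk}+f_{ki})^2.$$

Therefore $\sum_i\|(\partial_i+F_i)\Psi\|^2\ge0$ reads

$$T\ge\sum_{i<j}\Big(f'-\frac N2f^2\Big)(x_{ij})+\frac12\sum_{i<j<k}(f_{ij}+f_{jk}+f_{ki})^2.\tag{4}$$

We take $f$ of period $L$ with $f(0+)=\kappa/2>0$. Its jumps contribute $\kappa\Delta$, where $\Delta=\sum_{i<j}\sum_m\delta(x_{ij}-mL)$. Three particles cut the circle $\mathbb R/L\mathbb Z$ into arcs $l_1,l_2,l_3$, and the last bracket in (4) equals $\pm[f(l_1)+f(l_2)+f(l_3)]$.

Our first choice on $0<x<L$ is $f=(2\mu/N)\tanh\mu(L/2-x)$, where $\mu\tanh(\mu L/2)=N\kappa/4$. Away from the jumps, $f'-Nf^2/2=-2\mu^2/N$. In the identity

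$$\tanh a+\tanh b+\tanh c-\tanh(a+b+c)=\frac{\sinh(a+b)\sinh(b+c)\sinh(c+a)}{\cosh a\cosh b\cosh c\cosh(a+b+c)},$$

take $a,b,c$ to be the numbers $\mu(L/2-l_i)$. Their pair sums are nonnegative and their total is $\mu L/2$, so $\sum f(l_i)\ge\kappa/2$. Thus

$$T-\kappa\Delta\ge-(N-1)\mu^2+\frac{\kappa^2}{48}N(N-1)(N-2).$$

Since $\mu=(N\kappa/4)\coth(\mu L/2)\ge N\kappa/4$, we obtain

$$T-\kappa\Delta\ge E_N^0-\Gamma_N,\qquad E_N^0=-\frac{\kappa^2}{24}N(N^2-1),\qquad\Gamma_N=\frac{\kappa^2N^2(N-1)}{16\sinh^2(N\kappa L/8)}.\tag{5}$$

Our second choice is $f=\kappa(\frac12-\xi)$, where $\xi$ is the fractional part of $x/L$. Now $\sum f(l_i)=\kappa/2$, and (4) gives

$$T-\kappa\Delta\ge E_N^0-\frac{\kappa N^2}{2L}+\frac{N\kappa^2}2\sum_{i<j}\xi_{ij}(1-\xi_{ij}).\tag{6}$$

Consider now $g<0$ and $h>g$, and set $\kappa=|g|$. Write $H=H^0+h\Delta_1$, where

$$\Delta_m=\sum_{i<j}\big[\delta(x_{ij}-mL)+\delta(x_{ij}+mL)\big].$$

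The commutative Hamiltonian $H^0$ has ground state energy $E_N^0$ and normalized ground state $\Psi_N^0\propto\exp(-\frac{|g|}2\sum_{i<j}|x_{ij}|)$ [7]. By completeness of the Bethe states [16], the rest of its bosonic spectrum begins at $E_{N-1}^0=E_N^0+g^2N(N-1)/8$.

Inequality (5) implies $0\le|g|\Delta_1\le H^0-E_N^0+\Gamma_N$. For $h\le0$ we therefore have $E_N\le E_N^0$ and

$$H-E_N^0\ge(1-|h/g|)(H^0-E_N^0)-|h/g|\,\Gamma_N.$$

For $h\ge0$ we have $H\ge H^0$, while the trial state $\Psi_N^0$ gives $E_N\le E_N^0+|h/g|\Gamma_N$. In both cases

$$\Big|E_N+\frac{g^2}{24}N(N^2-1)\Big|\le\frac{|gh|\,N^2(N-1)}{16\sinh^2(N|g|L/8)}.\tag{7}$$

The right side is bounded in $N$, so the HVZ theorem gives a bound state for all large $N$, even if $g+2h>0$. The same inequalities bound $\langle H^0-E_N^0\rangle$ in the state $\Psi_N$. Dividing by the gap of $H^0$, we find

$$1-|\langle\Psi_N^0,\Psi_N\rangle|^2\le\frac{|h|}{|g|+\min(h,0)}\;\frac{N}{2\sinh^2(N|g|L/8)}.\tag{8}$$

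For Huang's model with $\lambda<0$, (7) and (8) hold for every $N\ge2$ and every $L$, and the first fraction in (8) equals one. Thus the two side centers found in [5] fade exponentially as particles are added.

For the remaining couplings we need a local estimate. Divide the line into cells of length $\ell$, with $L/\ell$ an integer. The translates of one cell by multiples of $L$ form a *column*. A particle in a column has a position $y\in[0,\ell]$ and a *layer* $m\in\mathbb Z$. For lower bounds we may fix the cell of every particle and impose Neumann conditions. Different columns then do not interact.

Let $k_j=\pi j/\ell$ and $e_j=\sqrt{2/\ell}\cos k_jy$ for $j\ge1$. In a column with occupation numbers $\mathbf n=(n_m)$ and total number $n$,

$$W=\frac1{2\ell}\Big(\mathbf n\cdot V\mathbf n-\sum_mV_{mm}n_m\Big)+U_0,\qquad U_J=\sum_{i<i'}V_{m_im_{i'}}\sum_{j>J}e_j(y_i)e_j(y_{i'}).\tag{9}$$

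In (9)–(12), $V$ may be any real symmetric matrix with bounded entries.

If the real functions $a_i$ have zero mean and $\ell^{-1}\int a_i^2\le\alpha^2$, then

$$\Big\|\sum_ia_i(y_i)\Psi\Big\|\le C\alpha\sqrt n\,\big(\|\Psi\|+\ell\|\nabla\Psi\|\big).\tag{10}$$

To see this, let $P_i$ project on functions constant in $y_i$, and let $Q_i=1-P_i$. From $\|Q\psi\|_\infty^2\le\ell\|\psi'\|^2$ we get $\|a_iQ_i\Psi\|\le\alpha\ell\|\partial_i\Psi\|$, which controls $\sum a_iQ_i\Psi$. In $\|\sum a_iP_i\Psi\|^2$ each diagonal term is at most $\alpha^2\|\Psi\|^2$. Since $a_iP_i=Q_ia_iP_i$, each cross term is at most $\alpha^2\|Q_i\Psi\|\|Q_{i'}\Psi\|\le\alpha^2\ell^2\|\partial_i\Psi\|\|\partial_{i'}\Psi\|$. Summing proves (10).

Now $2U_J$ is the divergence of the vector field

$$F_i=\sum_{i'\ne i}V_{m_im_{i'}}\sum_{j>J}k_j^{-1}\sqrt{2/\ell}\,\sin(k_jy_i)\,e_j(y_{i'}).$$

The component $F_i$ vanishes at $y_i=0,\ell$. For fixed $y_i$ it is a sum of the kind in (10), with $\alpha^2=C/(J+1)$. Integration by parts gives

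$$|\langle\Psi,U_J\Psi\rangle|\le\frac{Cn}{\sqrt{J+1}}\,\|\nabla\Psi\|\big(\|\Psi\|+\ell\|\nabla\Psi\|\big).\tag{11}$$

Hence, for a small constant $c$,

$$\epsilon T+U_0\ge-Cn^2/\epsilon\qquad\text{if }n\ell\le c\epsilon.\tag{12}$$

If $V$ is positive semidefinite, (12) holds without the condition on $n\ell$. Indeed, when the condition fails, cut the column into equal subcolumns of width $\ell'$ with $c\epsilon/2\le n\ell'\le c\epsilon$, and apply (9) and (12) to each. By convexity, $\sum\mathbf n'\cdot V\mathbf n'/\ell'\ge\mathbf n\cdot V\mathbf n/\ell$. The diagonal terms cost at most $Cn/\ell'\le Cn^2/\epsilon$.

This settles the region $g\ge0$, $g+2h>0$. If $h\ge0$, then $E_N=0$. If $h<0$, write $V$ as a sum, over neighboring pairs of layers, of the positive matrices with diagonal entries $g/2$ and off-diagonal entries $h$. Give each pair half the kinetic energy of its particles. By (9) and (12), a pair containing $n$ particles has energy at least

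$$\frac{(g+2h)n^2}{8\ell}-\frac{gn}{4\ell}-Cn^2.$$

For a small $\ell$ independent of $N$, the first term dominates the last. Therefore

$$-CN\le E_N\le0\qquad(g\ge0,\ g+2h>0).\tag{13}$$

We turn to the region where $g<0$ or $g+2h<0$. Here the number

$$\kappa=\sup\Big\{-p\cdot Vp:\ p_m\ge0,\ \sum_mp_m=1\Big\}\tag{14}$$

is positive, as one sees from a single site or a long flat $p$. The following two bounds apply to any even, finitely supported sequence $V_m$ with $\kappa>0$.

For an upper bound, take a finitely supported $p$ and put all particles in the orbital $\sum_m\sqrt{p_m}\,u(x-mL)$. Here $u=\sqrt{a/2}\,\mathrm{sech}\,ax$ with $a=\kappa N/2$, cut off smoothly inside $|x|<L/2$. Up to exponentially small terms the energy is $Na^2/6+N(N-1)(p\cdot Vp)a/6$.

For a lower bound, write

$$H=[(1-\epsilon)T-\kappa\Delta]+[\epsilon T+W+\kappa\Delta].$$

Apply (6), with coupling $\kappa/(1-\epsilon)$, to the first bracket. The second has the matrix $V_{mm'}+\kappa$, whose quadratic form is nonnegative on occupation numbers by (14). Taking $\ell$ of order $\epsilon/N$ in (9) and (12) bounds this bracket below by $-CN^2/\epsilon$. With $\epsilon=N^{-1/2}$ we get

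$$H\ge-\frac{\kappa^2N^3}{24}-CN^{5/2}+\frac{N\kappa^2}2\sum_{i<j}\xi_{ij}(1-\xi_{ij}).\tag{15}$$

The two bounds give $E_N/N^3\to-\kappa^2/24$.

We next solve (14), which for $g=0$ is the Motzkin–Straus problem on a chain [17]. Since $|p\cdot Vp|\le C\max_mp_m$, any maximizing sequence has a translated subsequence with a pointwise limit of mass $z>0$. Splitting off this limit gives $\kappa\le\kappa[z^2+(1-z)^2]$, so $z=1$. The subsequence thus converges in $\ell^1$ to a maximizer. The same splitting shows that the support of a maximizer has no gaps.

If $g<0$ and $h\ge g$, then $\kappa=|g|$. For $h>g$ the maximizer occupies $d=1$ site.

In all other cases $h<0$, and we may write $g=2|h|\cos\theta$ with $0<\theta<2\pi/3$. If the support contains the sites $1,\dots,d$ with $d\ge2$, we can vary $p$ along the zero-sum vector $\sin\frac{2\pi m}{d+1}$ on those sites. The second variation must be nonpositive, which gives $(d+1)\theta\le2\pi$. So the support is a finite interval $1,\dots,d$ obeying this inequality. The first variation gives

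$$p_{m+1}+p_{m-1}-2\cos\theta\,p_m=\kappa/|h|\quad(1\le m\le d),\qquad p_1\le\kappa/|h|.$$

Suppose that $2\pi/\theta$ is not an integer. The homogeneous system has a nonzero solution only if $(d+1)\theta=\pi$. That solution, $\sin m\theta$, is positive, so the inhomogeneous system would then be unsolvable. The solution is therefore unique, and substitution shows that it is

$$p_m=A\sin\frac{m\theta}2\,\sin\frac{(d+1-m)\theta}2,\qquad1\le m\le d,\tag{16}$$

with $A>0$. The condition $p_1\le\kappa/|h|$ says that the right side of (16) is nonnegative at $m=-1$. This means $(d+2)\theta\ge2\pi$, which fixes $d$. Normalizing (16), we arrive at

$$E_N=-\frac{\kappa^2N^3}{24}+O(N^{5/2}),\qquad\kappa=\frac{4|h|\sin^2\frac\theta2}{d+1-\tan\frac{(d+1)\theta}2\cot\frac\theta2},\qquad d=\Big\lfloor\frac{2\pi}\theta\Big\rfloor-1.\tag{17}$$

The formula for $\kappa$ extends to integer $2\pi/\theta$ by continuity.

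The centers of the wavefunction are the peaks of the pair density $G_N(x)=\langle\Psi_N,\delta(x_{12}-x)\Psi_N\rangle$, which for $N=2$ is $\psi(x)^2$. We exclude the transition points, where $h=g$ or $2\pi/\theta$ is an integer. Then $p$ is unique up to translation.

Add $t\Delta_m$ to $H$. By the compactness shown above, $\kappa$ changes to $\kappa-2t\sum_jp_jp_{j+m}+o(t)$. The perturbed energy is at most $E_N+tN(N-1)G_N(mL)$, for both signs of $t$. Letting $N\to\infty$ and then $t\to0$ determines the limit of $G_N(mL)/N$.

For $x\notin L\mathbb Z$, (15) shows that the probability $P$ of finding $x_{12}$ in a fixed small interval around $x$ tends to zero. Moreover, (15) with doubled couplings gives $\langle T\rangle\le CN^3$. Hence $\|(\sqrt{G_N})'\|^2\le2\langle T\rangle/N\le CN^2$, and $G_N(x)\le CP+CN\sqrt P$. Altogether,

$$\lim_{N\to\infty}\frac{G_N(x)}N=\begin{cases}\dfrac\kappa6\displaystyle\sum_jp_jp_{j+m}>0,&x=mL,\ |m|\le d-1,\\[2mm]0,&\text{otherwise.}\end{cases}\tag{18}$$

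The large bound state thus has exactly $2d-1$ centers. Two new centers appear each time $2\pi/\theta$ passes an integer.

There remains the critical line $g=-2h>0$, where $d$ diverges and $\kappa$ vanishes. We will prove that, for every $L>0$,

$$\lim_{N\to\infty}\frac{E_N}{h^2N^{3/2}}=e_*=\inf_\rho\iint dy\,ds\left[\frac12(\partial_y\sqrt\rho)^2+\frac12(\partial_s\rho)^2-c_0\rho^{3/2}\right],\qquad c_0=\frac{64}{9\pi^2}.\tag{19}$$

The infimum is over $\rho=u^2$ with real $u\in C_c^\infty(\mathbb R^2)$ and $\iint\rho=1$. From now on we use units with $h=-1$, so that $\mathbf n\cdot V\mathbf n=\sum_m(n_{m+1}-n_m)^2$.

The constant $e_*$ is finite and negative. Bounding each supremum by half the total variation gives

$$\Big(\iint\rho^{3/2}\Big)^3\le\iint\rho^{5/2}\le\int\sup_y\rho\,ds\int\sup_s\rho^{3/2}dy\le\frac34\|\partial_y\sqrt\rho\|_2\|\partial_s\rho\|_2.\tag{20}$$

This inequality and a Gaussian trial function give

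$$-\frac13c_0^{3/2}\le e_*\le-\frac8{27\sqrt\pi}c_0^{3/2}.$$

By rescaling $y$, $s$ and $\rho$, changing the three coefficients or the mass by factors $1+O(\eta)$ changes the infimum by $O(\eta)$.

The constant $c_0$ comes from Bogoliubov's inequality. For $A,w\ge0$ and an operator $b$,

$$Ab^\dagger b+\frac w2(b+b^\dagger)^2\ge\Big(\frac w2-I(A,w)\Big)[b,b^\dagger],\qquad I=\frac12\Big(A+w-\sqrt{A^2+2Aw}\Big).\tag{21}$$

The difference of the two sides is $B^\dagger B$, with $B=\sqrt{A+w-I}\,b+\sqrt I\,b^\dagger$. The function $I$ decreases in $A$, and

$$\int_0^\infty\frac{dk}\pi\,I\Big(\frac{k^2}2,w\Big)=\frac{2w^{3/2}}{3\pi},\qquad\frac2{3\pi}\int_0^\pi\frac{d\vartheta}\pi\Big(4\sin^2\frac\vartheta2\Big)^{3/2}=c_0.\tag{22}$$

For the lower bound in (19) we first study a *block* of $M$ consecutive layers in one column. We give it the matrix $V^B$ whose quadratic form is $\sum(n_{m+1}-n_m)^2$, summed over the $M-1$ internal bonds. Its eigenvalues are $v_\alpha=4\sin^2(\pi\alpha/2M)$, $0\le\alpha<M$. Let $T_>$ be the kinetic energy of the modes $e_j$ with $j>J$, and let $\nu=\max_mn_m$.

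Fix $M,J,\Lambda,\eta>0$ and $\tau\in[\frac12,1]$. We claim that, for all sufficiently small $\ell$ and all $\nu\le\Lambda/\ell$,

$$H_B\equiv\tau T_>+\frac\eta2T+U_0\ge-M\Big[c_0\tau^{-1/2}\nu^{3/2}\ell^{-1/2}+(J+1)\frac\nu\ell\Big].\tag{23}$$

If $\nu\ell$ is below a small constant, this follows from (12). Otherwise $\nu/\ell$ is of order $\ell^{-2}$, and it suffices to consider normalized states with $\langle H_B\rangle\le0$. For these, (12) gives $\langle T\rangle=O(\ell^{-2})$. The number of excited particles $n_+=\sum_iQ_i$ therefore has bounded expectation. By (11) we can fix $J'>J$, independently of $\ell$, so that $|\langle U_{J'}\rangle|\le\nu/2\ell$.

Let $X_{jm}$ be the sum of $e_j(y_i)$ over the particles in layer $m$. An index $\alpha$ will denote components along the real orthonormal eigenvectors of $V^B$. Then

$$U_0-U_{J'}=\frac12\sum_{j=1}^{J'}\Big[\sum_\alpha v_\alpha X_{j\alpha}^2-\sum_iV^B_{m_im_i}e_j(y_i)^2\Big].\tag{24}$$

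By (10), the last sum has expectation $\ell^{-1}\sum_mV^B_{mm}n_m+o(\ell^{-2})$.

Let $a_{jm}$ annihilate mode $j$ in layer $m$, with $j=0$ the constant mode, and put $b_{jm}=a_{0m}^\dagger a_{jm}/\sqrt\nu$. These operators obey

$$b_{jm}^\dagger b_{jm}\le a_{jm}^\dagger a_{jm},\qquad[b_{jm},b_{jm}^\dagger]=\frac{a_{0m}^\dagger a_{0m}-a_{jm}^\dagger a_{jm}}\nu\le1.$$

Moreover $X_{jm}=\sqrt{\nu/\ell}\,(b_{jm}+b_{jm}^\dagger)+R_{jm}$, where $R_{jm}$ commutes with $n_+$ and $\pm R_{jm}\le\sqrt{2/\ell}\,n_+$.

As in [12,18], we cut off the number of excitations. Let $\chi=\chi(n_+/\nu^{1/4})$, with $\chi$ smooth, decreasing, equal to one on $[0,1]$ and zero beyond $2$. Then

$$\|\chi\Psi\|\to1,\qquad\|[\chi,b+b^\dagger]\Psi\|=O(\nu^{-1/4}),\qquad\|R\chi\Psi\|=O(\ell^{-3/4}),$$

and $\|(b+b^\dagger)\chi\Psi\|$ is bounded. It follows that

$$\|X_{j\alpha}\Psi\|^2\ge\|\chi X_{j\alpha}\Psi\|^2=\frac\nu\ell\|(b_{j\alpha}+b_{j\alpha}^\dagger)\chi\Psi\|^2+o(\ell^{-2}).$$

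Also $T_>\ge\chi T_>\chi$, since $T_>$ commutes with $n_+$.

We now apply (21) in the state $\chi\Psi$, with $w=v_\alpha\nu/\ell$. We take $A=\tau k_j^2/2$ for $J<j\le J'$, and $A=0$ for $j\le J$. The terms $\frac w2[b,b^\dagger]$ cancel the last sum in (24), up to $o(\ell^{-2})$. The remainder is at least $-\sum_{j,\alpha}I$. The modes $j\le J$ contribute at most $JM\nu/\ell$ to this sum. For the other modes, monotonicity bounds the sums over $j$ and $\alpha$ by the integrals (22). This proves (23).

Neumann conditions discard the kinetic energy of slow variations, which we must keep. For a one-particle function $\psi$, let $\tilde\psi$ be the piecewise linear function whose value at each cell midpoint is the cell average of $\psi$. Let $\tilde T$ be the one-body energy defined by $\frac12\|\tilde\psi'\|^2$.

The difference of two neighboring averages is the integral of $\psi'$ against a tent function of height one. Hence $\tilde\psi'=S\psi'$ with $\|S\|\le1$, by the Schwarz inequality. Let $\Pi$ project on the functions $\sin k_jy$, $j>J$, in every cell, so that $T_>$ corresponds to $\frac12\|\Pi\psi'\|^2$. The sine coefficients of a linear function fall like $1/j$, so $\|S\Pi\|\le CJ^{-1/2}$. Given a small $\eta$, we may thus fix $J$ so that $\tilde T+T_>\le(1+\eta)T$. Then

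$$(1-\eta)T\ge(1-4\eta)(\tilde T+T_>)+2\eta T.$$

Take $M\ge1/\eta$ and $\tau=1-5\eta$. Each cell lies in $M$ blocks and each bond lies in $M-1$. Label the cells by $c$, and let $c+L$ be the translate of $c$. For any state of at most $N$ particles, (9) gives

$$(1-\eta)T+W\ge\eta T+(1-4\eta)\tilde T+\frac1{2\ell}\sum_c(n_{c+L}-n_c)^2-\frac N\ell+\frac1{M-1}\sum_BH_B.\tag{25}$$

We choose $\ell=(K+o(1))N^{-1/2}$ with $K>M(J+1)/\eta$, and set $t_c=n_c/(N\ell)$ and $t_B=\max_{c\in B}t_c$. For any fixed $\Lambda'$ and large $N$, (23) and (12) give

$$H_B\ge-MN^{3/2}\ell\Big[c_0\tau^{-1/2}t_B^{3/2}+\frac\eta Mt_B+C_1t_B^2\,\mathbf 1(t_B>\Lambda')\Big],$$

where $C_1$ does not depend on $\Lambda'$. Below, $C$ is a numerical constant, while $C_\eta$ may depend on $\eta$ and the parameters just chosen. If $\Lambda'$ is large enough, then for all $t,r\ge0$,

$$t^{3/2}\le r^{3/2}+\frac\eta Mt+C_\eta(t-r)^2,\qquad C_1t^2\,\mathbf 1(t>\Lambda')\le\eta r^{5/2}+4C_1(t-r)^2.\tag{26}$$

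The second inequality follows by treating $r\ge t/2$ and $r<t/2$ separately.

Define $r_c=\langle t_c\rangle$ and

$$\sigma=\ell\sum_c\langle(t_c-r_c)^2\rangle,\quad\mathcal D=N^{1/2}\ell\sum_c(r_{c+L}-r_c)^2,\quad\mathcal T=\frac{2\langle T\rangle}{N^{3/2}},\quad\tilde{\mathcal T}=\frac{2\langle\tilde T\rangle}{N^{3/2}}.$$

We regard $r_c$ as a step function $r(y,s)$ on the strip $0\le y<LN^{1/4}$, by writing $x=N^{-1/4}y+mL$ and $m=\lfloor N^{1/4}s\rfloor$. Each cell becomes a rectangle of area $\ell$, and $\mathcal D$ is the squared $L^2$ norm of the difference quotient of $r$ in $s$.

Use (26) with $t=t_B$ and $r=r_c$, where $c$ is the first cell of $B$. The errors are controlled by

$$\ell\sum_Bt_B\le M,\qquad\ell\sum_B\langle(t_B-r_c)^2\rangle\le C_\eta(\sigma+N^{-1/2}\mathcal D).$$

By Jensen's inequality, the third term on the right of (25) has expectation at least $\frac12N^{3/2}\mathcal D$.

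The argument of (20), with differences in $s$, gives $\iint r^{5/2}\le C(1+\sqrt{\mathcal T})\sqrt{\mathcal D}$. Here we bounded the cell averages in each layer by the supremum of the one-particle density $\varrho$, and used the Hoffmann-Ostenhof inequality $\|(\sqrt\varrho)'\|^2\le2\langle T\rangle$ [19]. The term $C\eta\iint r^{5/2}$ is therefore at most $\frac\eta4\mathcal T+C\eta(1+\mathcal D)$. Collecting terms, we find for large $N$

$$\frac{\langle(1-\eta)T+W\rangle}{N^{3/2}}+C_\eta\sigma\ge\frac\eta4\mathcal T+\frac{1-C\eta}2(\tilde{\mathcal T}+\mathcal D)-(c_0+C\eta)\iint r^{3/2}-C\eta.\tag{27}$$

The variance $\sigma$ need not be small, because the position of the bound state fluctuates. We remove it by conditioning on a few particles, a device familiar from de Finetti theorems [20]. Take a normalized $N$-boson state on $\mathbb R^N$ with energy at most $E_N+1$. Fix the positions of $N_0=\lceil N^{3/4}\rceil$ particles, and normalize the resulting state of the other $N'=N-N_0$. By symmetry, averaging over the fixed positions gives

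$$\mathbb E\,\Big\langle\frac{N'-1}{N-1}T+W\Big\rangle=\frac{N'(N'-1)}{N(N-1)}\langle H\rangle.$$

Give each of the $N'$ particles the weight $\omega_i=1$, and each fixed particle the weight $-N'/N_0$. Let $q$ be the probability that two given particles share a cell. Since $\sum_i\omega_i=0$, in the original state

$$\Big\langle\sum_c\Big(\sum_{x_i\in c}\omega_i\Big)^2\Big\rangle=(1-q)\sum_i\omega_i^2\le\frac{2N^2}{N_0}.$$

The conditional mean is the best mean square predictor of $n_c$, so $\mathbb E\,\sigma\le2/(\ell N_0)\to0$. Hence there is a conditional state for which the left side of (27) is at most $(1+o(1))E_N/N^{3/2}+o(1)$. Since $E_N\le0$ and $\iint r^{3/2}\le(\iint r^{5/2})^{1/3}$, (27) shows that $\mathcal T$, $\tilde{\mathcal T}$, $\mathcal D$ and $\|r\|_{5/2}$ stay bounded for these states, at fixed $\eta$.

We now pass to the continuum. Write the one-particle density matrix as $\sum_\beta|\psi_\beta\rangle\langle\psi_\beta|$, and let $\tilde r$ be $N^{-1}\sum_\beta|\tilde\psi_\beta|^2$ in the variables $(y,s)$. The Hoffmann-Ostenhof and Poincaré inequalities give

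$$\|\partial_y\sqrt{\tilde r}\|_2^2\le\tilde{\mathcal T},\qquad\|r-\tilde r\|_1\le C\ell\sqrt{\langle T\rangle/N}\to0.$$

Because the strip becomes infinitely wide, we can choose the origin, among the cell boundaries, so that $r+\tilde r$ has mass $o(1)$ within unit distance of the edges. Multiply both functions by the square of a smooth cutoff in $y$, and extend them by zero to the plane. This does not increase $\mathcal D$. It changes the mass, $\|\partial_y\sqrt{\tilde r}\|_2$ and $\|r\|_{3/2}$ by $o(1)$.

Let $\zeta=\zeta_y\zeta_s$ be a normalized Gaussian of fixed width $\epsilon$, and put $\rho=\zeta*\tilde r$, where $*$ now denotes convolution. By convexity, $\|\partial_y\sqrt\rho\|_2^2\le\tilde{\mathcal T}+o(1)$. The difference quotient of $\zeta$ tends to $\partial_s\zeta$ in $L^2$, and $\|r-\tilde r\|_1\to0$, so $\|\partial_s\rho\|_2^2\le\mathcal D+o(1)$. Finally,

$$\|r-\zeta_s*r\|_2+\|r-\zeta_y*r\|_1\le C_\eta\epsilon+o(1).$$

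Both differences are bounded in $L^1\cap L^{5/2}$. By interpolation, $\|r-\rho\|_{3/2}\to0$ when $N\to\infty$ and then $\epsilon\to0$.

The function $\rho$ is smooth and positive, has mass $1+o(1)$, and can be cut off at infinity at no cost. The right side of (27) is therefore at least $e_*-C\eta$ in this limit. Letting $\eta\to0$ proves $\liminf E_N/N^{3/2}\ge e_*$. In particular, $E_n\ge-Cn^{3/2}$ for all $n$, with $C$ now depending on $L$.

For the upper bound we use a displaced squeezed state in Fock space, as in [11,13]. Take a real $u\in C_c^\infty(\mathbb R^2)$ with $\iint u^2=1-\eta$, and define the condensate by

$$\varphi(x+mL)=\sqrt N\,u(N^{1/4}x,N^{-1/4}m),\qquad|x|<L/2.$$

Cover its support by disjoint blocks of $M$ layers and width $\ell=KN^{-1/2}$, with $K$ and $M$ now arbitrary. Let $\rho_B$ be a value of $\varphi^2$ in block $B$. The restriction of $V$ to a block has real eigenvectors $o_\alpha(m)$ and eigenvalues $v'_\alpha=4\sin^2\frac{\pi\alpha}{2(M+1)}$, $1\le\alpha\le M$.

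Put each mode $\sqrt{2/\ell}\,\sin(k_jy)\,o_\alpha(m)$ with $j\le K^2$ in the ground state of the operator on the left of (21), with $A=k_j^2/2$ and $w=v'_\alpha\rho_B$. Then displace the field by $\varphi$. Let $\gamma$ and $\pi_0$ be the normal and anomalous two-point functions before the displacement, and let $v(x)=\sum_mV_m\delta(x-mL)$. Wick's theorem gives

$$\begin{aligned}\langle H\rangle={}&\frac12\int\varphi'^2+\frac12\int\varphi^2\,(v*\varphi^2)\\&+\mathrm{Tr}\big(-\tfrac12\partial^2\gamma\big)+\iint v(x-x')\,\varphi(x)\varphi(x')\,(\gamma+\pi_0)(x,x')\\&+\int(v*\varphi^2)(x)\,\gamma(x,x)+\frac12\iint v(x-x')\big[\gamma(x,x)\gamma(x',x')+\gamma(x,x')^2+\pi_0(x,x')^2\big].\end{aligned}$$

The ratios $w/A$ are bounded in $N$. Thus the kernels $\gamma$ and $\pi_0$ are $O(N^{1/2})$, and the blocks have bounded total length. Since also $v*\varphi^2=O(N^{1/2})$, the third line is $O(N)$. In the second line, replacing $\varphi(x)\varphi(x')$ by $\rho_B$ costs $O(N^{5/4})$ and leaves exactly $-\sum_{B,j,\alpha}I(A,w)$. Therefore

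$$\frac{\langle H\rangle}{N^{3/2}}\to\iint\Big[\frac12(\partial_yu)^2+\frac12(\partial_su^2)^2-\frac1{KM}\sum_{j\le K^2}\sum_\alpha I\Big(\frac{\pi^2j^2}{2K^2},v'_\alpha u^2\Big)\Big].\tag{28}$$

By (22), the subtracted term tends to $c_0\iint|u|^3$ as $K,M\to\infty$.

The particle number $\hat n$ of this state has mean $(1-\eta+o(1))N$ and variance $O(N)$. Hence $\langle\hat n^{3/2}\,\mathbf 1(\hat n>N)\rangle=O(N^{1/2})$. For $n\le N$ we have $E_N\le E_n\le0$, since extra particles can be placed far away. For $n>N$ we use $E_n\ge-Cn^{3/2}$. It follows that $E_N\le\langle H\rangle+O(N^{1/2})$. Optimizing over $u$ and letting $\eta\to0$ completes the proof of (19).

In conclusion, we have extended the two-particle solution of [5] to many particles and to the whole plane of couplings. The binding energy is at most linear in $N$ for $\lambda_0\ge0$, $\lambda_0+2\lambda_1>0$. It is asymptotic to $4\lambda_1^2|e_*|N^{3/2}$ for $\lambda_0=-2\lambda_1>0$, and to $\kappa^2N^3/24$ for all other nonzero couplings. With Huang's prescription, the bound state approaches the commutative one exponentially fast in $N$. The dipole length remains visible in large bound states when $\lambda_1<\lambda_0<-2\lambda_1$. There, away from the transition points, the wavefunction has $2\lfloor2\pi/\theta\rfloor-3$ centers spaced by $L$, where $\cos\theta=\lambda_0/(2|\lambda_1|)$.

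---

1. A. Bergman and O. J. Ganor, Dipoles, Twists and Noncommutative Gauge Theory, JHEP **0010** (2000) 018, hep-th/0008030.
2. A. Bergman, K. Dasgupta, O. J. Ganor, J. L. Karczmarek and G. Rajesh, Nonlocal Field Theories and their Gravity Duals, Phys. Rev. **D65** (2002) 066005, hep-th/0103090.
3. K. Dasgupta and M. M. Sheikh-Jabbari, Noncommutative Dipole Field Theories, JHEP **0202** (2002) 002, hep-th/0112064.
4. D. Bak, S. K. Kim, K. S. Soh and J. H. Yee, Exact Wavefunctions in a Noncommutative Field Theory, Phys. Rev. Lett. **85** (2000) 3087, hep-th/0005253.
5. W.-H. Huang, Exact Wavefunction in a Noncommutative Dipole Field Theory, hep-th/0208199.
6. H. Veksler and S. Fishman, A generalized Lieb-Liniger model, arXiv:1508.02011.
7. J. B. McGuire, Study of exactly soluble one-dimensional N-body problems, J. Math. Phys. **5** (1964) 622.
8. F. Calogero and A. Degasperis, Comparison between the exact and Hartree solutions of a one-dimensional many-body problem, Phys. Rev. **A11** (1975) 265.
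9. D. S. Petrov and G. E. Astrakharchik, Ultradilute low-dimensional liquids, Phys. Rev. Lett. **117** (2016) 100401.
10. I. A. Englezos et al., Multicomponent one-dimensional quantum droplets across the mean-field stability regime, arXiv:2502.08392.
11. F. J. Dyson, Ground-state energy of a finite system of charged particles, J. Math. Phys. **8** (1967) 1538.
12. E. H. Lieb and J. P. Solovej, Ground state energy of the two-component charged Bose gas, Commun. Math. Phys. **252** (2004) 485.
13. J. P. Solovej, Upper bounds to the ground state energies of the one- and two-component charged Bose gases, Commun. Math. Phys. **266** (2006) 797.
14. B. Simon, Geometric methods in multiparticle quantum systems, Commun. Math. Phys. **55** (1977) 259.
15. R. L. Hall and H. R. Post, Many-particle systems: IV. Short-range interactions, Proc. Phys. Soc. **90** (1967) 381.
16. G. J. Heckman and E. M. Opdam, Yang's system of particles and Hecke algebras, Ann. Math. **145** (1997) 139; S. Prolhac and H. Spohn, The propagator of the attractive delta-Bose gas in one dimension, J. Math. Phys. **52** (2011) 122106.
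17. T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Turán, Canad. J. Math. **17** (1965) 533.
18. M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Bogoliubov spectrum of interacting Bose gases, Comm. Pure Appl. Math. **68** (2015) 413.
19. M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, "Schrödinger inequalities" and asymptotic behavior of the electron density of atoms and molecules, Phys. Rev. **A16** (1977) 1782.
20. F. G. S. L. Brandão and A. W. Harrow, Quantum de Finetti theorems under local measurements with applications, Commun. Math. Phys. **353** (2017) 469.
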